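\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\def\id{\mathrm{id}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\G{\mathcal{G}}
\def\e{\varepsilon}

\begin{document}
\title{Intertwiners of $\alpha$-induced bi-unitary connections:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kawahigashi proved that the $\alpha$-induced bi-unitary connections of a
subfactor $N\subset M$ generate the same fusion category as the
$\alpha$-induced endomorphisms of $M$. His proof passes through open string
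bimodules and Sato's computation of higher relative commutants. We give a
short algebraic proof. The paths on the horizontal graph, regarded as
operators, span $M$ as an $N$-module, and this forces an intertwiner of
connections to be multiplication by a single element of $M$. We also give
short proofs of the bimodule form of the theorem and of flatness for a local
$Q$-system.
\end{abstract}

\section{Introduction}

Bi-unitary connections describe unitary fusion categories by finitely many
matrices. They were introduced by Ocneanu for the study of subfactors
\cite{O}, \cite{EK}, and Asaeda and Haagerup developed their sums, products
and intertwiners \cite{AH}. The same data occur as tensors in the theory of
two-dimensional topological order \cite{BMWSHV}.

The method of $\alpha$-induction extends a braided system of endomorphisms of
a factor $N$ to a larger factor $M$. It is due to Longo and Rehren \cite{LR}
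and was developed in \cite{X}, \cite{BE}, \cite{BEK}. Kawahigashi attached a
connection $W_4(\alpha^\pm_\lambda,\mu)$ to each induced endomorphism
$\alpha^\pm_\lambda$, and showed that the connections and the endomorphisms
generate equivalent fusion categories \cite[Theorem 3.6]{K1}.

The difficulty is to show that the connections have no more intertwiners than
the endomorphisms. In \cite{K1}, intertwiners are turned into higher relative
commutants of a hyperfinite II$_1$ subfactor by the proof of
\cite[Theorem 3]{AH}. These commutants are found from the proof of Sato's
theorem \cite[Theorem 3.3]{S}, and then dimensions are compared. The recent
papers \cite{K2}, \cite{K3} rely on Sato's theorem at the corresponding step.
A categorical route is also available. One can regard connections as natural
unitaries between functors \cite{CHJ}, \cite{DGGJ}, upgrade an intertwiner to
a morphism of module functors, and use the description of module functors by
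bimodules over an algebra \cite{Os}, \cite[Section 7.11]{EGNO}.

Our aim is to replace these arguments with a computation in $M$. An
intertwiner of connections amounts to one element of $M$ at each vertex of the
horizontal graph, subject to one equation along each edge. These equations
can be multiplied along paths, and the paths span $M$ over $N$
(Lemma \ref{span}). Hence the elements satisfy the intertwining equation for
every $m\in M$, and the case $m=1$ shows that they all coincide. No auxiliary
factor, limit, dimension count or module functor is needed.

This is the proof of Theorem \ref{main}, which is Kawahigashi's theorem under
its original hypotheses. The proof is complete at the end of
Section \ref{conn}. Lemma \ref{span} is a variant of the familiar formula
$M=Nv$ of \cite{LR}; our contribution is its use in place of the machinery
above. The last two Sections are supplements based on known ideas.
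Section \ref{open} shows that defining intertwiners through open string
bimodules gives the same result, and Section \ref{flat} recovers the flatness
theorem \cite[Theorem 5.2]{K1}.

\section{Preliminaries on endomorphisms and $\alpha$-induction}

Let $N$ be a type III factor. For unital $*$-homomorphisms $\sigma,\tau$
between the same two factors, $\Hom(\sigma,\tau)$ consists of the elements $t$
of the target with $t\sigma(x)=\tau(x)t$ for all $x$. We write $d_\sigma$ for
the dimension of $\sigma$. The hypotheses are those of \cite{K1}.

\begin{assumption}\label{as1}
The set $\Delta$ is a finite braided system of mutually inequivalent
irreducible endomorphisms of $N$ of finite dimension. It contains $\id$ and,
up to equivalence, is closed under conjugation and under taking irreducible
summands of products. Let $\Sigma$ denote the finite direct sums of its
elements. The map $\iota:N\hookrightarrow M$ is a finite index inclusion of
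factors with $\theta=\bar\iota\iota\in\Sigma$.
\end{assumption}

\begin{assumption}\label{as2}
For a fixed $\mu\in\Delta$, the bipartite graph on two copies of $\Delta$ with
$\dim\Hom(\nu\mu,\nu')$ edges from $\nu$ to $\nu'$ is connected.
\end{assumption}

Following a path from $\id$, we see that every $\nu\in\Delta$ is contained in
some power $(\mu\bar\mu)^k$. This is our only use of Assumption \ref{as2}, and
$\mu$ may equally be a reducible element of $\Sigma$.

Let $\A$ be a set of representatives of the irreducible summands of the
homomorphisms $\iota\nu:N\to M$, $\nu\in\Delta$. Let $\D$ be the category of
finite direct sums of irreducible summands of the endomorphisms
$\iota\nu\bar\iota$ of $M$. Because $\theta\in\Sigma$, the category $\D$ is a
unitary fusion category. For the same reason, if $a,c\in\A$, $\beta\in\D$ and
$\nu\in\Sigma$, then $\bar ca\in\Sigma$, and $\beta a\nu$ is a direct sum of
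elements of $\A$.

We use the following standard facts. See \cite{LRo}, \cite{I} for (F1)--(F3)
and \cite[Sections 2, 3]{BEK} for (F4).

\begin{enumerate}
\item[(F1)] Let $\sigma$ be a direct sum of elements of $\A$. Each
$\Hom(a,\sigma)$ is a Hilbert space with inner product $T'^*T$. If $T,T'$ run
over orthonormal bases of these spaces for all $a\in\A$, then
$T'^*T=\delta_{T,T'}$ and $\sum_TTT^*=1$. Sums over intertwiners always refer
to such bases.

\item[(F2)] Each $\sigma$ of finite dimension has a standard solution
$r_\sigma\in\Hom(\id,\sigma\bar\sigma)$,
$\bar r_\sigma\in\Hom(\id,\bar\sigma\sigma)$ of the conjugate equations. In
particular $\sigma(\bar r_\sigma^*)r_\sigma=1$, so every $m$ in the target of
$\sigma$ satisfies
\begin{equation}\label{expand}
m=\sigma(\bar r_\sigma^*)r_\sigma m
=\sigma\bigl(\bar r_\sigma^*\bar\sigma(m)\bigr)r_\sigma .
\end{equation}

\item[(F3)] (Frobenius reciprocity.) For $a,b,c\in\A$ and $\beta\in\D$, the maps
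\begin{align*}
\Hom(b,a\mu)\ni T&\longmapsto
\tilde T=\sqrt{d_a/d_b}\;T^*a(r_\mu)\in\Hom(a,b\bar\mu),\\
\Hom(c,\beta a)\ni X&\longmapsto
\hat X=\sqrt{d_a/d_c}\;\bar\beta(X^*)\bar r_\beta\in\Hom(a,\bar\beta c)
\end{align*}
are antiunitary.

\item[(F4)] For $\sigma\in\Sigma$, the endomorphism $\alpha^\pm_\sigma$ of $M$
is determined by $\alpha^\pm_\sigma\iota=\iota\sigma$ and
$\alpha^\pm_\sigma(r_\iota)=\e^\pm(\sigma,\theta)^*r_\iota$, where $\e^\pm$ is
the braiding or its opposite. We have
$\alpha^\pm_{\sigma\tau}=\alpha^\pm_\sigma\alpha^\pm_\tau$ and
$\Hom(\sigma,\tau)\subset\Hom(\alpha^\pm_\sigma,\alpha^\pm_\tau)$, and
$\alpha^\pm_{\bar\sigma}$ is conjugate to $\alpha^\pm_\sigma$.
\end{enumerate}

Since $\alpha^\pm_\lambda$ is contained in
$\alpha^\pm_\lambda\iota\bar\iota=\iota\lambda\bar\iota$, it belongs to $\D$.
Theorem \ref{main} needs nothing else about $\alpha$-induction.

\section{The $\alpha$-induced connections and their intertwiners}\label{conn}

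The horizontal graph $\G$ has a copy of $\A$ as its even vertices and another
as its odd vertices. The edges from an even $a$ to an odd $b$ form an
orthonormal basis of $E(a,b)=\Hom(b,a\mu)$. An edge $T$ traversed backwards
stands for $\tilde T$. We identify a \emph{path} from an even vertex $c$ with
the product $T_1\tilde T_2T_3\cdots\in M$ of its edges. By (F1) and (F3), the
paths of length $n$ from $c$ to $a$ form an orthonormal basis of
$\Hom(a,c\mu\bar\mu\mu\cdots)$, with $n$ factors after $c$.

We recall the category of connections with top and bottom graph $\G$
\cite[Section 3]{AH}. A \emph{connection} consists of finite dimensional
Hilbert spaces $L(a,c)$ and $R(b,e)$, spanned by the left and right vertical
edges, and unitaries
\[
W:\bigoplus_bE(a,b)\otimes R(b,e)\longrightarrow
\bigoplus_cL(a,c)\otimes E(c,e),\qquad a,e\in\A .
\]
The coefficient $w$ of $X\otimes S$ in $W(T\otimes Y)$ is the value of the cell
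\[
\begin{array}{ccc}
a&\xrightarrow{\ T\ }&b\\
{\scriptstyle X}\big\downarrow&&\big\downarrow{\scriptstyle Y}\\
c&\xrightarrow[\ S\ ]{}&e
\end{array}
\]
The horizontal and the vertical reflection of this cell are both given the
value $\kappa\bar w$, where $\kappa=\sqrt{d_ad_e/(d_bd_c)}$.
\emph{Bi-unitarity} requires the horizontally reflected values to form unitary
matrices as well. The vector $(d_a)$ is required to be a Perron--Frobenius
eigenvector for the graphs. The vertical reflection is the \emph{conjugate}
connection.

An \emph{intertwiner} from $W$ to $W'$ is a pair of families of linear maps
$f:L(a,c)\to L'(a,c)$ and $g:R(b,e)\to R'(b,e)$ with
\[
(f\otimes1)W=W'(1\otimes g).
\]
The unitary intertwiners are the vertical gauge transformations. Direct sums
are taken on the vertical spaces. The \emph{product} $W'W$ is obtained by
placing $W$ on top of $W'$. Its left spaces are
$\bigoplus_cL(a,c)\otimes L'(c,a')$, its right spaces are similar, and its
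unitary is $(1\otimes W')(W\otimes1)$. We order the factors as for composition
of maps; the other convention reverses the tensor product.

\begin{definition}\label{Wb}
For $\beta\in\D$, put $L(a,c)=\Hom(c,\beta a)$ and $R(b,e)=\Hom(e,\beta b)$.
By (F1), the maps
\[
T\otimes Y\mapsto\beta(T)Y,\qquad X\otimes S\mapsto XS
\]
identify both $\bigoplus_bE(a,b)\otimes R(b,e)$ and
$\bigoplus_cL(a,c)\otimes E(c,e)$ with $\Hom(e,\beta a\mu)$. We let $W_\beta$
be the identity map of this space. Its cell values are $w=(XS)^*\beta(T)Y$.
\end{definition}

For $\beta=\alpha^\pm_\lambda$ this is $W_4(\alpha^\pm_\lambda,\mu)$ of
\cite[Definition 3.5]{K1}, where $T_1,T_2,T_3,T_4$ are our $T^*,Y^*,X^*,S^*$.
We first check the formal properties of this construction.

\begin{proposition}\label{functor}
Each $W_\beta$ is bi-unitary, and its conjugate is $W_{\bar\beta}$. Letting
$t\in\Hom(\beta,\gamma)$ act by $X\mapsto tX$ and $Y\mapsto tY$ makes
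$\beta\mapsto W_\beta$ a faithful unitary tensor functor.
\end{proposition}

\begin{proof}
The eigenvector conditions follow from (F3), since dimension is additive and
multiplicative. By (F1) we have
\[
Y^*\beta(T^*)X=\sum_S\bar w\,S^*,\qquad S^*X^*\beta(T)=\sum_Yw\,Y^*.
\]
Multiply the first identity by $c(r_\mu)$ on the right. Apply $\bar\beta$ to
the second and multiply by $\bar r_\beta$ on the right. Since
$Xc(r_\mu)=\beta a(r_\mu)X$ and $\bar\beta\beta(T)\bar r_\beta=\bar r_\beta T$,
we obtain
\begin{equation}\label{reflect}
(Y\tilde S)^*\beta(\tilde T)X=\kappa\bar w
=(\hat XT)^*\bar\beta(S)\hat Y .
\end{equation}
The left side is a change of orthonormal basis in $\Hom(c,\beta b\bar\mu)$,
which proves bi-unitarity. The right side is a cell value of $W_{\bar\beta}$.

An element $t\in\Hom(\beta,\gamma)$ gives an intertwiner because
$t\beta(T)Y=\gamma(T)tY$. This assignment preserves composition and adjoints,
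and it is injective because $t=\sum_X(tX)X^*$.

The connection $W_{\id}$ is the unit. The maps
$X\otimes X'\mapsto\gamma(X)X'$ and $Y\otimes Y'\mapsto\gamma(Y)Y'$ identify
the vertical spaces of $W_\gamma W_\beta$ unitarily with those of
$W_{\gamma\beta}$. The two steps of the product rewrite
$\gamma(\beta(T)Y)Y'$ first in the basis $\gamma(XS)Y'$ and then in the basis
$\gamma(X)X'S'$. Their composite is therefore $W_{\gamma\beta}$. These
identifications are natural, since $\gamma'(tX)sX'=s\gamma(t)\gamma(X)X'$ for
$t\in\Hom(\beta,\beta')$ and $s\in\Hom(\gamma,\gamma')$. They are associative,
since for a third endomorphism $\delta$ both bracketings give
$\delta\gamma(X)\delta(X')X''$.
\end{proof}

The next Lemma is the key to the proof.

\begin{lemma}\label{span}
For any even vertices $c$ and $a$, the factor $M$ is the linear span of the
elements $c(x)P$, where $x\in N$ and $P$ is a path from $c$ to $a$.
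\end{lemma}

\begin{proof}
Every irreducible summand of $\bar ca\in\Sigma$ is contained in a power of
$\mu\bar\mu$. So there are finitely many
$s_i\in\Hom(\bar ca,(\mu\bar\mu)^{k_i})$ with $\sum_is_i^*s_i=1$. For $m\in M$,
formula \eqref{expand} gives
\[
m=\sum_ic\bigl(\bar r_c^*\bar c(m)s_i^*\bigr)\cdot c(s_i)r_c .
\]
Here $c(s_i)r_c$ lies in $\Hom(a,c(\mu\bar\mu)^{k_i})$, which is spanned by
paths from $c$ to $a$.
\end{proof}

In particular $\G$ is connected. Indeed, any two even vertices are joined by a
path, and every odd vertex $b$ has an edge because $b\bar\mu$ has an
irreducible summand.

The category \emph{generated} by a family of endomorphisms or connections is
its closure under products, conjugates, direct sums, direct summands and
equivalence.

\begin{theorem}\label{main}
Under Assumptions \ref{as1} and \ref{as2}, every intertwiner from $W_\beta$ to
$W_\gamma$, for $\beta,\gamma\in\D$, comes from a unique
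$t\in\Hom(\beta,\gamma)$. Consequently, the connections
$W_4(\alpha^\pm_\lambda,\mu)$, $\lambda\in\Delta$, generate a fusion category
which is unitarily tensor equivalent to the one generated by the endomorphisms
$\alpha^\pm_\lambda$. This holds for either sign and for both signs together.
\end{theorem}

\begin{proof}
Let $(f,g)$ be an intertwiner. For each even vertex $a$ and odd vertex $b$, put
\[
u_a=\sum_Xf(X)X^*\in\Hom(\beta a,\gamma a),\qquad
v_b=\sum_Yg(Y)Y^*\in\Hom(\beta b,\gamma b).
\]
Then $f(X)=u_aX$ and $g(Y)=v_bY$. In the identifications of
Definition \ref{Wb}, the intertwiner condition applied to $T\otimes Y$ reads
$u_a\beta(T)Y=\gamma(T)v_bY$. As $\sum_YYY^*=1$, we get
\begin{equation}\label{edge}
u_a\beta(T)=\gamma(T)v_b\qquad\text{for every edge $T$ from $a$ to $b$.}
\end{equation}

The same relation holds for reversed edges. Summing over all edges $T'$ from
$a$, with endpoints $b'$, we have
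\[
\gamma(T^*)u_a=\sum_{T'}\gamma(T^*)u_a\beta(T'T'^*)
=\sum_{T'}\gamma(T^*T')v_{b'}\beta(T'^*)=v_b\beta(T^*).
\]
Multiplying by $\beta a(r_\mu)$ on the right and using
$u_a\in\Hom(\beta a,\gamma a)$ gives $v_b\beta(\tilde T)=\gamma(\tilde T)u_a$.

Hence $u_c\beta(P)=\gamma(P)u_a$ for every path $P$ between even vertices $c$
and $a$. We also have $u_c\beta(c(x))=\gamma(c(x))u_c$ for $x\in N$. By
Lemma \ref{span},
\[
u_c\beta(m)=\gamma(m)u_a\qquad\text{for all }m\in M .
\]
Taking $m=1$ shows that all the $u_a$ are equal to one element $t$, and the
same identity then says that $t\in\Hom(\beta,\gamma)$. Finally, \eqref{edge}
gives $v_b=\gamma(T)^*t\beta(T)=t$ for any edge $T$ ending at $b$. Together
with Proposition \ref{functor}, this proves that the functor is fully faithful.

The functor respects products, conjugates and direct sums. A direct summand of
$W_\beta$ is given by a projection in $\End(W_\beta)=\End(\beta)$, so it is
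the connection of a direct summand of $\beta$. Thus the functor restricts to
an equivalence between the category generated by any family in $\D$ and the
category generated by its connections. We apply this to the
$\alpha^\pm_\lambda$.
\end{proof}

\section{Open string bimodules}\label{open}

Intertwiners of connections can also be defined as maps between open string
bimodules. The two definitions agree by \cite[Theorem 3]{AH} and its proof. So
that our result does not depend on that proof in either formulation, we give
the argument for the connections $W_\beta$. It is a version of Ocneanu's
compactness argument \cite{O}, \cite[Theorem 11.15]{EK}.

Fix an even vertex $o$ and let $x_n=o\mu\bar\mu\mu\cdots$, with $n$ factors
after $o$. Below, $P$ and $Q$ are paths of length $n$ from $o$. The strings
$PQ^*$ form a basis of $B_n=\End(x_n)$. The open strings $\beta(P)XQ^*$, where
the vertical edge $X$ joins the endpoint of $P$ to that of $Q$, form a basis of
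$H_n(\beta)=\Hom(x_n,\beta x_n)$. By Definition \ref{Wb} and \eqref{reflect},
the embedding $H_n(\beta)\to H_{n+1}(\beta)$ defined by the connection is the
inclusion of subspaces of $M$.

Let $\Tr$ be the trace which gives the value $d_c$ to a minimal projection
belonging to $c\in\A$. The open string bimodule $H(\beta)$ is the completion
of $\bigcup_nH_n(\beta)$ for the norm $\|\xi\|_2^2=\Tr(\xi^*\xi)/d_{x_n}$. The
actions of $y,z\in\bigcup_nB_n$ are $\xi\mapsto\beta(y)\xi z$. Under the
identification $W_\gamma W_\beta\cong W_{\gamma\beta}$, the relative tensor
product is given by $\xi\otimes\eta\mapsto\gamma(\xi)\eta$.

\begin{proposition}
Every bounded bimodule map $\Phi:H(\beta)\to H(\gamma)$ is left multiplication
by a unique $t\in\Hom(\beta,\gamma)$.
\end{proposition}

\begin{proof}
Take $n_0$ so large that for $n\ge n_0$, every element of $\A$ is the endpoint
of a path of length $n$ from $o$. The compression of $\Phi$ to a map
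$H_n(\beta)\to H_n(\gamma)$ commutes with the matrix units of $B_n$ on both
sides, so it acts only on the vertical edge of an open string. It is therefore
left multiplication by
\[
t_n=\sum_{a}\sum_{P:\,o\to a}\gamma(P)u^n_a\beta(P)^*,\qquad
u^n_a\in\Hom(\beta a,\gamma a),\quad\|u^n_a\|\le\|\Phi\| .
\]
We have $t_n\xi\to\Phi\xi$ for every $\xi\in\bigcup_kH_k(\beta)$.

Choose $\xi_1,\dots,\xi_l\in H_{n_0}(\beta)$ with $\sum_i\xi_i\xi_i^*=1$, by
taking one open string for each pair $(P,X)$. For even $n$ and an edge $T$
from $a$ to $b$, put $z^n_T=u^n_a\beta(T)-\gamma(T)u^{n+1}_b$. Then
$t_n-t_{n+1}=\sum_{P,T}\gamma(P)z^n_T\beta(PT)^*$, so
\[
\sum_i\|(t_n-t_{n+1})\xi_i\|_2^2
=\sum_{a,b}\sum_{T:\,a\to b}\frac{p_n(a)}{d_od_\mu^{\,n+1}}
\Tr\bigl((z^n_T)^*z^n_T\bigr),
\]
where $p_n(a)$ counts the paths of length $n$ from $o$ to $a$. The left side
tends to $0$. By the Perron--Frobenius theorem, $p_n(a)/d_\mu^{\,n}$ has a
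positive limit along even $n$. Hence $z^n_T\to0$.

Pass to a subsequence of even $n$ along which all $u^n_a$ and $u^{n+1}_b$
converge. The limits satisfy \eqref{edge}, so by the proof of
Theorem \ref{main} they equal a single $t\in\Hom(\beta,\gamma)$. Along this
subsequence $\|t_n-t\|=\max_a\|u^n_a-t\|\to0$, and so $\Phi\xi=t\xi$.
Uniqueness follows from $t=\sum_i(t\xi_i)\xi_i^*$.
\end{proof}

\section{Flatness for a local $Q$-system}\label{flat}

Here we drop Assumption \ref{as2} and assume locality, that is,
$\e^+(\theta,\theta)\bar\iota(r_\iota)=\bar\iota(r_\iota)$. The same identity
then holds for $\e^-(\theta,\theta)=\e^+(\theta,\theta)^*$, so we fix a sign
and omit it. The following Lemma is a special case of a result of Xu and
B\"ockenhauer--Evans \cite{X}, \cite{BE}. That result is also used for
flatness in \cite{K2}, together with Sato's theorem. A graphical proof of
flatness is in \cite{LMWW}.

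\begin{lemma}\label{local}
For $\sigma\in\Sigma$, we have
$\Hom(\iota,\alpha_\sigma\iota)=\Hom(\id,\alpha_\sigma)$.
\end{lemma}

\begin{proof}
Write $r=r_\iota$. Since $rr=\bar\iota(r)r$, locality gives
$\alpha_\theta(r)r=\e(\theta,\theta)^*rr=rr$. Also $rx=\alpha_\theta(x)r$ for
$x\in N$, and $M=Nr$ by \eqref{expand}. Thus $r\in\Hom(\id,\alpha_\theta)$. If
$X\in\Hom(\iota,\iota\sigma)$, then \eqref{expand} gives $X=yr$ with
\[
y=\bar r_\iota^*\bar\iota(X)\in\Hom(\theta,\sigma)
\subset\Hom(\alpha_\theta,\alpha_\sigma).
\]
So $X\in\Hom(\id,\alpha_\sigma)$. The other inclusion is clear.
\end{proof}

The case $\sigma=\id$ shows that $\iota$ is irreducible, so we may take
$\iota\in\A$. Tile a rectangle of height $2l$ and width $2k$ by a connection
and its reflections, and put $\iota$ at the four corners. Label the left and
right sides by paths $X,X'$, and the top and bottom by paths $P,P'$. The
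connection is \emph{flat} if the sum, over all interior labels, of the product
of the cell values is always $\delta_{X,X'}\delta_{P,P'}$
\cite[Section 11.4]{EK}.

\begin{theorem}
Under Assumption \ref{as1} and locality, $W_4(\alpha^\pm_\lambda,\mu)$ is flat
with respect to $\iota$.
\end{theorem}

\begin{proof}
Put $\sigma=(\bar\lambda\lambda)^l$. Each monotone route from the upper left
corner to the lower right corner gives an orthonormal basis of
$\Hom(\iota,\alpha_\sigma\iota(\mu\bar\mu)^k)$, as in Definition \ref{Wb}. By
\eqref{reflect}, moving the route across a cell changes this basis by the
values of that cell. The sum in question is therefore
$(XP')^*\alpha_\sigma(P)X'$, where $X,X'$ belong to an orthonormal basis of
$\Hom(\iota,\alpha_\sigma\iota)$. Lemma \ref{local} gives
$\alpha_\sigma(P)X'=X'P$, so the sum equals
$P'^*X^*X'P=\delta_{X,X'}\delta_{P,P'}$.
\end{proof}

\end{document}
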